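\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\A{\mathbb{A}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[K3 surfaces of degree at most twenty]
{K3 surfaces of degree at most twenty with Picard number one and infinitely many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

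\begin{abstract}
Van Luijk proved that the quartic surfaces over $\Q$ with geometric Picard number one and infinitely many rational points are Zariski dense in their moduli space, and Mart\'inez-Mar\'in proved the same for K3 surfaces of degree $2$. We prove it for K3 surfaces of every even degree up to $20$. In all these degrees but $18$ the points can be found on a rational curve, so that their number grows at least as a power of the height. In degree $18$ they lie on an elliptic curve with a triple point.
\end{abstract}

\maketitle

\section{Introduction}

The usual sources of rational points on a K3 surface are elliptic fibrations and automorphisms of infinite order. A K3 surface with geometric Picard number $1$ has neither. It does contain singular curves of geometric genus $0$ and $1$, but there is no reason for any of them to be defined over the ground field. Swinnerton-Dyer and Poonen asked for a K3 surface with Picard number $1$ and infinitely many rational points, and van Luijk \cite{vL07} found quartic surfaces of this kind over $\Q$.

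Quartics fill only one of the moduli spaces of K3 surfaces. For every even $d>0$ let $\cK_d$ denote the coarse moduli space over $\Q$ of K3 surfaces with a primitive ample class $H$ of degree $H^2=d$. It is geometrically irreducible of dimension $19$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $d$ be even with $2\le d\le 20$. In $\cK_d$, the set of surfaces defined over $\Q$ with geometric Picard number $1$ and infinitely many rational points is Zariski dense. The set remains dense if we require that $|H|$ contain a curve over $\Q$ whose normalization is
\begin{enumerate}
\item[(a)] isomorphic to $\P^1_\Q$, if $d\neq 18$;
\item[(b)] an elliptic curve of positive rank over $\Q$, if $d=18$.
\end{enumerate}
\end{theorem}

To our knowledge the first statement was known in two degrees only.

\begin{theorem}[van Luijk, 2007; Mart\'inez-Mar\'in, 2025]\label{known}
For $d=4$ and $d=2$, the surfaces over $\Q$ with geometric Picard number $1$ and infinitely many rational points are Zariski dense in $\cK_d$.
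\end{theorem}
\begin{proof}
See \cite[Thm.~1.1]{vL07} and \cite[Thm.~1.3]{MM25} respectively.
\end{proof}

Theorem \ref{main} also says more about quartics. Van Luijk gives one quartic that contains rational curves over $\Q$, but his dense set is built from elliptic curves, on which the number of points of height at most $B$ grows as a power of $\log B$. The surfaces in part (a) have $\gg B^{2/d}$ such points.

There is further work on the Picard number alone. Terasoma \cite{Te85} showed that there are complete intersection K3 surfaces over $\Q$ with geometric Picard number $1$. Auel and Scheible \cite{AS26} proved with explicit examples that such surfaces are dense in $\cK_d$ for $d\le 8$, and de Vries \cite{dV26} gave examples of degree $10$. We control the Picard number as Terasoma does, with Hilbert's irreducibility theorem. Our surfaces are therefore not explicit, and the work lies in producing the rational points.

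The idea is to choose the curve before the surface. We show that the surfaces with a suitable given curve as a hyperplane section form an affine space \emph{over the field of definition of the curve}. For this we use Pinkham's degeneration to the cone \cite{Pi74}. It was applied to K3 surfaces by Ciliberto, Lopez and Miranda \cite{CLM93}, and to their nodal hyperplane sections by Ciliberto and Dedieu \cite{CD12}, who proved that the universal Severi varieties are irreducible for $4\le d\le 20$, $d\ne 18$. Part (a) is an arithmetic counterpart of their result.

Degree $18$ needs a different argument, because a general curve of genus $10$ lies on no K3 surface \cite{Mu88}, so the curve cannot be chosen freely. We show that for curves with a triple point the condition of lying on a K3 surface can be solved rationally.

Some bound on $d$ should be necessary in Theorem \ref{main}. For $d>122$ the space $\cK_d$ is of general type \cite{GHS07}, so the Bombieri--Lang conjecture predicts that its rational points are not dense. We do not know the true bound. In degree $22$ we prove existence but not density, see Proposition \ref{deg22}. Nor do we prove that the rational points on any of our surfaces are Zariski dense.

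Section \ref{sec:pre} collects the results we need. Section \ref{sec:ext} describes the surfaces through a given curve, Section \ref{sec:18} constructs the curves for degree $18$, and Section \ref{sec:proof} contains the proof of the main theorem.

\section{Prerequisites}\label{sec:pre}

Throughout we write $d=2g-2$, so that the curves in $|H|$ have arithmetic genus $g$. Transcendence degrees are taken over $\Q$. A complex point of an irreducible variety over $\Q$ is called \emph{generic} if it lies on no proper closed subvariety defined over $\Q$. A complex polarized K3 surface is generic if its point in $\cK_d$ is.

All generic surfaces of degree $d$ are conjugate under automorphisms of $\C$, so they have every algebraic property of a very general one. In particular, a generic surface $X$ has $\Pic X=\Z H$, and all curves in $|H|$ are integral. For $g\ge 3$ the class $H$ embeds $X$ in $\P^g$ with Cohen--Macaulay coordinate ring, and every hyperplane section is canonically embedded. We refer to \cite{Hu16} for these and other standard facts about K3 surfaces.

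The following lemma goes back to Serre and Terasoma \cite{Te85}.

\begin{lemma}\label{hilbert}
Let $U\subset\A^n_\Q$ be open and nonempty, and let $\mathcal X\to U$ be a smooth projective family of K3 surfaces whose generic fiber has geometric Picard number $1$. Then the points $u\in U(\Q)$ for which $\mathcal X_u$ has geometric Picard number $1$ are Zariski dense in $U$.
\end{lemma}
\begin{proof}
Let $G$ be the image of the arithmetic fundamental group of $U$ acting on $H^2(\,\cdot\,,\Q_l(1))$ of a geometric fiber. By Hilbert's irreducibility theorem for $l$-adic representations \cite[\S 10.6]{Se89}, for a Zariski dense set of $u\in U(\Q)$ the Galois group of $\Q$ at $u$ maps onto $G$. For such $u$, every geometric divisor class of $\mathcal X_u$ is fixed by an open subgroup of $G$, and hence by a subgroup of finite index in $\pi_1(U(\C),u)$. By the theorem of the fixed part \cite[4.1]{De71} it remains of type $(1,1)$ under parallel transport. It is therefore algebraic on a very general fiber, so it is proportional to the polarization.
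\end{proof}

\begin{theorem}[Chen]\label{chen}
On a generic K3 surface, $|H|$ contains a rational curve with $g$ nodes and no other singularities.
\end{theorem}
\begin{proof}
See \cite{Ch99}.
\end{proof}

For a hyperplane section $C\subset\P^{g-1}$ with normal bundle $N_C$ in $\P^{g-1}$, set
$$
t(C)=\sum_{i\ge1}h^0(C,N_C(-i)).
$$
For $3\le g\le 11$ set $t_g=23-g$ if $g\neq10$, and $t_{10}=14$.

\begin{proposition}\label{wahl}
Let $3\le g\le 11$. A general hyperplane section $C$ of a generic K3 surface in $\P^g$ satisfies $t(C)=t_g$.
\end{proposition}
\begin{proof}
For $g=3,4,5$ the curve is a complete intersection of type $(4)$, $(2,3)$, $(2,2,2)$, and we find $t(C)=20,19,18$. For $g\geq 6$ the number $h^0(N_C(-1))-g$ is the corank of the Wahl map, and the following values are known.
$$
\begin{array}{c||c|c|c|c|c|c}
g&6&7&8&9&10&11\\ \hline
h^0(N_C(-1))-g&10&9&7&5&4&1\\ \hline
h^0(N_C(-2))&1&0&0&0&0&0
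\end{array}
$$
See \cite{CM90,CLM93,CLM98}, with \cite{CU93} for the corank in genus $10$ and \cite[Lemma 3.6]{CDS20} for the zeros in the last row. That row also forces $h^0(N_C(-i))=0$ for $i\ge3$.
\end{proof}

For $g=10$ we need Mukai's model. Let $V$ be the $7$-dimensional representation of $G_2$, with its invariant symmetric form $\langle\ ,\,\rangle$, so that $\mathfrak g_2\subset\mathfrak{so}(V)=\bigwedge^2V$. The adjoint variety $\Sigma=\Gr(2,V)\cap\P(\mathfrak g_2)\subset\P^{13}$ has dimension $5$, and its points are isotropic planes in $V$.

\begin{theorem}[Mukai]\label{mukai}
A generic K3 surface $X$ of degree $18$ is a transversal intersection $\Sigma\cap\P^{10}$. The restriction $\cG$ to $X$ of the dual of the tautological subbundle is stable, and $H^0(X,\cG)=V^\vee$.
\end{theorem}
\begin{proof}
See \cite{Mu88} and \cite{BKM25}.
\end{proof}

A tangent vector to $\Sigma$ at a plane $U$ is a linear map $v\colon U\to V/U$ for which the form $\langle v(u),u'\rangle$ on $U$ is alternating. The rule $\theta(v)(u\wedge u')=\langle v(u),u'\rangle$ defines a section $\theta$ of $\Omega_\Sigma(1)$, the contact form of $\Sigma$. We also write $\theta$ for its image in $H^0(X,\Omega_X(1))$. For the role of this space in the moduli of curves on K3 surfaces, see \cite{Be04}.

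\begin{lemma}\label{theta}
Let $X$ be a generic K3 surface of degree $18$.
\begin{enumerate}
\item The section $\theta$ of $\Omega_X(1)$ vanishes in at most $42$ points.
\item For every linear form $\ell$, the product $\ell\theta$ comes from a section of $\Omega_{\P^{10}}(2)$.
\item Suppose $\theta(P)\ne0$, and let $W\subset H^0(X,\cG)$ be the $5$-dimensional space of sections vanishing at $P$. Then the derivative $W\to\cG_P\otimes T_P^\vee X$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $\theta$ vanished on $X$. Then $T_X$ would be Lagrangian in the contact distribution, which would give an exact sequence
$$0\to\Omega_X(1)\to N_{X/\Sigma}\to\O_X(1)\to0.$$
As $N_{X/\Sigma}=\O_X(1)^3$, the bundle $\Omega_X$ would be trivial, which is absurd. Since $\Pic X=\Z H$ and $H^0(\Omega_X)=0$, the section $\theta$ does not vanish along a curve either. Hence it has at most $c_2(\Omega_X(1))=24+18$ zeros.

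(2) Let $x=u\wedge u'$ represent a point of $X$. A tangent vector $v$ is represented by $\dot x=v(u)\wedge u'+u\wedge v(u')$. The element $x\in\mathfrak{so}(V)$ acts by $w\mapsto\langle u',w\rangle u-\langle u,w\rangle u'$, which gives $[x,\dot x]=2\langle v(u),u'\rangle\,x$. Extend $\ell$ to $\mathfrak{so}(V)$. Then $2\ell\theta$ is induced by the alternating bilinear form $\ell([x,\dot x])$, which is a section of $\Omega_{\P^{10}}(2)$.

(3) Let $P$ correspond to $U$. Dually, we must show that the map $U\otimes T_PX\to V/U$ is injective. Choose a basis $v_0,v_1$ of $T_PX$ with $\theta(v_0)\ne0$ and $\theta(v_1)=0$. Then $v_0$ induces an isomorphism $U\to V/U^\perp$, while $v_1$ maps $U$ into $U^\perp/U$. So it suffices that $v_1$ be injective. If it had rank $1$, it would be tangent to a line in $\Gr(2,V)$. That line would lie in $\P^{10}$ and hence in $X$, which contains no lines.
\end{proof}

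\section{K3 surfaces through a given curve}\label{sec:ext}

We first extend Proposition \ref{wahl} to all hyperplane sections, including the singular ones.

\begin{lemma}\label{allsections}
Let $3\le g\le11$ and let $X\subset\P^g$ be a generic K3 surface. Then every hyperplane section $C$ of $X$ satisfies $t(C)=t_g$. If $g=10$, then $H^0(X,\Omega_X(1))$ is spanned by $\theta$.
\end{lemma}
\begin{proof}
Let $N$ be the normal bundle of $X$. By the Euler sequence, $\Omega_{\P^g}(1)|_X$ has $h^0=h^1=0$ and Euler characteristic $g+1$. By Riemann--Roch, $\chi(\Omega_X(1))=2g-22$. The conormal sequence therefore gives $H^0(N^\vee(1))=0$, an isomorphism $\partial\colon H^0(\Omega_X(1))\to H^1(N^\vee(1))$, and $\chi(N^\vee(1))=23-g$. By Serre duality,
$$
h^0(N(-1))=23-g+h^1(N(-1)),\qquad h^1(N(-1))=h^0(\Omega_X(1)).
$$
Let $C$ be cut out by the linear form $\ell$. Adding up dimensions in the cohomology sequences of $0\to N(-i-1)\to N(-i)\to N_C(-i)\to0$, we find
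\begin{equation}\label{tformula}
t(C)=23-g+h^1(N(-1))+\sum_{i\ge1}\dim\ker\ell_i,
\end{equation}
where $\ell_i\colon H^1(N(-i-1))\to H^1(N(-i))$ is multiplication by $\ell$.

Take $\ell$ general, so that $t(C)=t_g$. If $g\ne10$, then (\ref{tformula}) shows that $H^1(N(-1))=0$ and that all $\ell_i$ are injective. If $g=10$, then $\theta\neq0$, so (\ref{tformula}) shows that $h^0(\Omega_X(1))=1$ and again that all $\ell_i$ are injective. In this case the dual of $\ell_1$ sends $\partial\theta$ to $\partial(\ell\theta)\in H^1(N^\vee(2))$, which is zero by Lemma \ref{theta}(2). Thus $\ell_1$ is both zero and injective.

In either case $H^1(N(-i))=0$ for all $i\ge2$. Hence the right-hand side of (\ref{tformula}) does not depend on $\ell$.
\end{proof}

Set $n_g=20+g-t_g$. Thus $n_g=2g-3$ for $g\ne10$, and $n_{10}=16$.

\begin{proposition}\label{extension}
Let $3\le g\le 11$, let $k\subset\C$ be a field with $\trdeg k\le n_g$, and let $C$ be a curve over $k$ such that $C_\C$ is isomorphic to a hyperplane section of a generic K3 surface $X\subset\P^g$. Then $\trdeg k=n_g$. Moreover, over a finitely generated purely transcendental extension of $k$, the curve $C$ is a hyperplane section of a K3 surface whose moduli point is the generic point of $\cK_d$.
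\end{proposition}
\begin{proof}
Embed $C$ canonically over $k$ in the hyperplane $\Pi\subset\P^g$ given by $z_g=0$. After moving $X$ by a projective transformation we have $X\cap\Pi=C_\C$. In the Hilbert scheme of $\P^g_k$, consider the open set of surfaces $Y$ with the same Hilbert polynomial as $X$, with Cohen--Macaulay coordinate ring, and with no component in $\Pi$. The rule $Y\mapsto Y\cap\Pi$ is a morphism from this set to the Hilbert scheme of $\Pi$. Let $\cH$ be its fiber over $C$. We will show that $\cH$ is an affine space over $k$.

Let $I$ be the homogeneous ideal of $C$ in $\Pi$ and let $A$ be its coordinate ring. The cone with coordinate ring $A[z_g]$ is a point $o\in\cH(k)$. The group $\mathbb G_m$ acts on $\cH$ by scaling $z_g$. For any $Y\in\cH$, the Cohen--Macaulay property implies that the ideal of $Y$ reduces to $I$ modulo $z_g$. So if we replace $z_g$ by $\lambda z_g$ in the equations of $Y$ and let $\lambda$ tend to $0$, the limit is $o$. Thus $\cH$ has no invariant open neighborhood of $o$ other than itself, and every component of $\cH$ contains $o$.

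The ring $A$ has depth $2$. Hence the tangent space to the Hilbert scheme at $o$ is
$$
\Hom(I[z_g],A[z_g])_0=\bigoplus_{i\ge0}\Hom(I,A)_{-i}\,z_g^i=\bigoplus_{i\ge0}H^0(C,N_C(-i)).
$$
Intersection with $\Pi$ induces the projection onto the summand $i=0$. By Lemma \ref{allsections}, the tangent space $T_o\cH$ has dimension $t_g$.

On the other hand, $X$ is a complex point of $\cH$. Take a component of $\cH$ through it, and the moduli map from its open set of smooth surfaces to $\cK_d\times_\Q k$. Since $X$ is generic, the image has dimension at least $19-\trdeg k$. The projective transformations fixing $\Pi$ pointwise form a connected group of dimension $g+1$, which acts on the fibers with finite stabilizers. Therefore
$$
t_g=\dim T_o\cH\ \ge\ \dim_o\cH\ \ge\ (19-\trdeg k)+(g+1)\ \ge\ 20+g-n_g=t_g.
$$
We conclude that $\trdeg k=n_g$ and that $\cH$ is smooth at $o$, hence everywhere.

The Hilbert scheme embeds equivariantly in a projective space, so $o$ has an invariant affine neighborhood in $\cH$. Thus $\cH$ is affine. As all orbits tend to $o$, its coordinate ring is nonnegatively graded, with $k$ in degree $0$. It is then generated by $t_g$ homogeneous elements that lift a basis of the cotangent space at $o$. These are algebraically independent because $\dim\cH=t_g$. So $\cH\cong\A^{t_g}_k$.

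The universal surface over $k(\cH)$ specializes to $X$. It is therefore a primitively polarized K3 surface whose moduli point is the generic point of $\cK_d$.
\end{proof}

\section{Elliptic curves on K3 surfaces of degree $18$}\label{sec:18}

A rational curve with $g$ nodes depends on $2g-3$ parameters. For $g=10$ this is one more than Proposition \ref{extension} allows. In this section we find another curve for that case.

\begin{proposition}\label{curve18}
There are a field $k\subset\C$ with $\trdeg k=16$ and a curve $C$ over $k$ with the following properties.
\begin{enumerate}
\item The curve $C_\C$ is a hyperplane section of a generic K3 surface of degree $18$.
\item The normalization of $C$ is an elliptic curve with a $k$-point of infinite order.
\item The field $k$ embeds in a rational function field over $\Q$.
\end{enumerate}
\end{proposition}

The curve $C$ will have an ordinary triple point $P$ and six nodes. We write $\nu\colon C'\to C$ for the normalization at $P$ only, and $D=P_1+P_2+P_3$ for the divisor of points above $P$. Then $C'$ has arithmetic genus $7$. The pair $(C',D)$ is obtained from a curve of genus $1$ with $15$ marked points by gluing twelve of the points in pairs. We call the pair \emph{generic} if it comes from a generic point of the moduli space $M_{1,15}$.

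Galati \cite{Ga11} proved that a general K3 surface of degree $18$ contains elliptic curves with a triple point and nodes. We need the triple point to avoid the zeros of $\theta$, so we give a construction that yields many triple points.

\begin{lemma}\label{manytriple}
A generic K3 surface of degree $18$ has more than $42$ points that are an ordinary triple point of a curve in $|H|$ of geometric genus at most $1$.
\end{lemma}
\begin{proof}
Consider the lattice with basis $f_1,f_2,f_3$, where $f_i^2=0$ and $f_i\cdot f_j=3$ for $i\ne j$. It is even of signature $(1,2)$, so it is the Picard lattice of a very general member $X_0$ of a $17$-dimensional family of K3 surfaces \cite[Ch.~14]{Hu16}. All squares in the lattice are divisible by $6$, so $X_0$ has no $(-2)$-curves and every effective divisor is nef. After a common change of sign, $f_i$ is the fiber class of a genus one fibration $\pi_i\colon X_0\to\P^1$ with integral fibers. The class $H=f_1+f_2+f_3$ is ample and primitive of degree $18$.

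Each $\pi_i$ has at least $23$ singular fibers. Otherwise, as the Euler number is $24$, two fibers would be cuspidal, and the same would hold for the Jacobian fibration. Weierstrass equations $y^2=x^3+ax+b$ in which the binary forms $a,b$ of degrees $8,12$ have two common zeros depend on $9+13-2-4=16$ moduli. Each is the Jacobian of only countably many fibered algebraic K3 surfaces \cite[Ch.~11]{Hu16}, whereas $X_0$ has $17$ moduli.

Choose $23$ singular fibers of $\pi_1$ and $23$ of $\pi_2$. For $P\in X_0$ let $F_i$ denote the fiber of $\pi_i$ through $P$. Call $P$ \emph{good} if $F_1$ and $F_2$ are among the chosen fibers, the curves $F_1,F_2,F_3$ meet pairwise transversally at smooth points, and $P$ is their only common point.

We count the good points. Let $F$ be a singular fiber of $\pi_i$, and let $j\ne i$. The map $\pi_j$ has degree $3$ on the normalization $\P^1$ of $F$, so it has at most four branch points there. Adding the fiber through the singular point of $F$, we see that at most five fibers of $\pi_j$ are not transversal to $F$. They contain at most $15$ points of $F$. Next, $(\pi_2,\pi_3)$ is birational on every fiber of $\pi_1$. If not, the image would have bidegree $(1,1)$ and $f_2+f_3-f_1$ would be effective, although its square is $-6$. The image thus has bidegree $(3,3)$ and arithmetic genus $4$, so at most $8$ points of the fiber share their image with another point. Altogether there are at least
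$$
23\cdot\bigl(3\cdot(23-5)-15-15-8\bigr)=368
$$
good points.

Let $P$ be good, and set $C_0=F_1+F_2+F_3\in|H|$. This curve has an ordinary triple point at $P$. We mark six other singular points $Q_1,\dots,Q_6$ of $C_0$: the singular points of $F_1$ and $F_2$, the two other points of $F_1\cap F_2$, one other point of $F_1\cap F_3$, and one other point of $F_2\cap F_3$.

Let $B$ be the local deformation space of $(X_0,H)$, which is smooth of dimension $19$. The tuples $(X,C,P',Q'_1,\dots,Q'_6)$ near $(X_0,C_0,P,Q_1,\dots,Q_6)$, with $C\in|H|$ and seven points of $X$, form a manifold of dimension $19+10+14$. Let $T$ be the subset where $C$ has multiplicity at least $3$ at $P'$ and is singular at all $Q'_j$. It is defined by $6+18$ equations, so it has dimension at least $19$.

We claim that the given tuple is isolated in its fiber of $T\to B$. Suppose not. As $C_0$ has isolated singularities, there is then an analytic arc in that fiber along which the curve moves. Write its equation as $s_t=s_0+t^m\sigma+\cdots$, with $\sigma$ not proportional to $s_0$. We differentiate the defining conditions of $T$ with respect to $t$, divide by $t^{m-1}$, and let $t$ tend to $0$. At the double points this gives $\sigma(Q_j)=0$. At the triple point we have $s_t(P'(t)+\xi)=O(|\xi|^3)$. So the $2$-jet of $\partial s_t/\partial t$ at $P'(t)$ lies in the $2$-dimensional span of the partial derivatives of the tangent cubic, and the same holds for $\sigma$ at $P$.

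On the normalization of $F_1$, the section $\sigma$ now has at least two zeros at $P$, two above the singular point, and three more. As $H\cdot f_1=6$, it vanishes on $F_1$, and likewise on $F_2$. Its divisor is therefore $F_1+F_2+F_3'$ for a fiber $F_3'\ne F_3$ of $\pi_3$. In suitable local coordinates at $P$, the tangent cubic of $C_0$ is $uv(u+v)$ and the $2$-jet of $\sigma$ is a nonzero multiple of $uv$. But $uv$ is not in the span of $2uv+v^2$ and $u^2+2uv$. This proves the claim.

It follows that every neighborhood of the given tuple in $T$ maps onto a neighborhood of the origin of $B$. So every $X$ close enough to $X_0$ has a curve in $|H|$ with an ordinary triple point close to $P$ and six further singular points. We apply this to all good points at once and take $X$ generic. The resulting curves are integral, of geometric genus at most $10-3-6=1$.
\end{proof}

\begin{lemma}\label{genericpair}
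There is a generic K3 surface $X$ of degree $18$ with a curve $C\in|H|$ whose singularities are six nodes and an ordinary triple point $P$, such that $\theta(P)\ne0$ and the pair $(C',D)$ is generic.
\end{lemma}
\begin{proof}
By Lemmas \ref{theta}(1) and \ref{manytriple}, a generic $X$ has a curve $C\in|H|$ of geometric genus at most $1$ with an ordinary triple point $P$ where $\theta(P)\ne0$. Let $b\colon\widetilde X\to X$ be the blow-up at $P$, with exceptional curve $R$. The strict transform $C'$ has class $b^*H-3R$ and meets $R$ transversally in $D$.

Consider the forgetful map from deformations of $(\widetilde X,R,C')$ to deformations of $(C',D)$; compare \cite{FKPS08} for nodal curves. Given a deformation of the triple, an infinitesimal extension of the induced deformation of $(C',D)$ lifts locally on $\widetilde X$. The lift is locally unique up to isomorphism, and its automorphisms are the vector fields that are tangent to $R$ and vanish on $C'$. So the obstruction to a global lift lies in $H^2(T_{\widetilde X}(-\log R)(-C'))$. We have $K_{\widetilde X}=R$ and $\Omega_{\widetilde X}(\log R)=b^*\Omega_X(R)$. The obstruction space is therefore dual to
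$$
H^0\bigl(\widetilde X,b^*\Omega_X(C'+2R)\bigr)=H^0\bigl(X,\mathfrak m_P\,\Omega_X(1)\bigr).
$$
This vanishes, as $\theta$ spans $H^0(\Omega_X(1))$ by Lemma \ref{allsections}. Hence the forgetful map is smooth.

The curve $C'$ is integral, with planar singularities whose $\delta$-invariants add up to at least $6$. A planar singularity deforms to $\delta$ nodes, and the singularities of a reduced curve can be deformed independently. So the versal deformation space of $(C',D)$ contains an irreducible germ $Z$ of codimension $6$ whose general member is an integral curve with exactly six nodes. By openness of versality, a very general member of $Z$ is a generic pair.

By smoothness, the inverse image of $Z$ is an irreducible germ that maps onto $Z$. Contracting $R$ gives a family of triples $(X,P,C)$ over it. At the origin $X$ is generic and $H^0(\mathfrak m_P\,\Omega_X(1))=0$, so the same holds at a very general point. Such a point has all the required properties.
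\end{proof}

\begin{lemma}\label{spacecurve}
Let $(C',D)$ be a generic pair and set $M=\omega_{C'}(-D)$. Then $h^0(M)=4$, the bundle $M$ is very ample, and the map $\Sym^2H^0(M)\to H^0(M^2)$ has a cokernel of dimension $2$.
\end{lemma}
\begin{proof}
Since $D$ is general, $h^0(M)=7-3=4$. As $M$ has degree $9$, we have $h^0(M^2)=12$. It remains to show that $M$ embeds $C'$ in $\P^3$ as a curve that lies on no quadric. This is an open condition, so one example suffices.

Take an integral plane sextic with nine nodes. Blow up three noncollinear nodes and three general points of the sextic. This gives a smooth cubic surface. Let $C'$ be the strict transform of the sextic and $D$ the sum of the three general points. By adjunction the hyperplane bundle of the cubic surface restricts to $M$. Since $C'$ is integral of degree $9>6$, it lies on no quadric.
\end{proof}

To recover $C$ from $(C',D)$ one needs two more parameters. Let $T_i$ be the tangent line to $C'$ at $P_i$. Up to a common scalar there are unique nonzero vectors $a_i\in T_i$ whose images in $T_PX$ add up to zero. The local ring of $C$ at $P$ consists of the functions $f$ on $C'$, regular along $D$, with
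\begin{equation}\label{gluing}
f(P_1)=f(P_2)=f(P_3)\qquad\text{and}\qquad df(a_1)+df(a_2)+df(a_3)=0.
\end{equation}
So $C$ is determined by $(C',D)$ and the point $a=[a_1:a_2:a_3]$ of the plane $\P(T_1\oplus T_2\oplus T_3)$. The next lemma shows that for a curve on a K3 surface a single parameter suffices. Its proof describes the restriction of $\cG$ by an extension in which all sections lift, an idea that Voisin \cite{Vo92} used for smooth curves.

\begin{lemma}\label{oneparameter}
Let $X$ and $C$ be as in Lemma \ref{genericpair}, and suppose that $C',P_1,P_2,P_3$ are defined over $k_1\subset\C$. Then $C$ and $\nu$ are defined over $k_1(\tau)$ for some $\tau\in\C$.
\end{lemma}
\begin{proof}
Set $\cF=\nu^*\cG(-D)$. Since $\det\cG|_C=\omega_C$ and $\nu^*\omega_C=\omega_{C'}(2D)$, we have $\det\cF\cong\omega_{C'}$. As $\cG$ is stable and $\Pic X=\Z H$, no nonzero section of $\cG$ vanishes along a curve, and independent sections $s,s'$ have $s\wedge s'\ne0$ in $H^0(X,\O(1))$. In particular, the space $W$ of Lemma \ref{theta}(3) injects into $H^0(\cF)$. By that lemma, the evaluation map
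\begin{equation}\label{evaluation}
W\longrightarrow\cF|_D=\bigoplus_{i=1}^3\cG_P\otimes T_i^\vee
\end{equation}
has the $4$-dimensional image $\cG_P\otimes T^\vee_PX$. Let $s$ span its kernel.

We claim that $s$, as a section of $\cF(-D)$, vanishes nowhere. Let $\mathcal I$ be the ideal of its zero scheme, which is finite. The wedge product with $s$ is a surjection $\cF\to\mathcal IM$. An element $s'\in W$ maps to zero only if $s\wedge s'$ is a multiple of the equation of $C$, and such $s'$ form a space of dimension at most $2$. So $h^0(\mathcal IM)\ge3$. Suppose $\mathcal I\ne\O_{C'}$. As $M$ is very ample, $\mathcal I$ is then the ideal of one point, so $h^0(\mathcal IM)=3$ and $h^1(\mathcal IM)=h^1(M)=1$. The wedge product embeds the kernel of $\cF\to\mathcal IM$ in $\mathcal Hom(\mathcal IM,\omega_{C'})$, which has $h^0=1$ by duality. This gives $h^0(\cF)\le4$, contradicting $\dim W=5$.

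We thus obtain an exact sequence
$$
0\to\O_{C'}(D)\to\cF\to M\to0.
$$
As $h^0(\O_{C'}(D))=1$ and $h^0(M)=4$, we have $H^0(\cF)=W$, and every section of $M$ lifts to $\cF$. The class $e$ of the extension lies in $H^1(M^{-1}(D))=H^0(M^2)^\vee$. The coboundary map $H^0(M)\to H^1(\O_{C'}(D))=H^0(M)^\vee$ is the bilinear form $(m,m')\mapsto e(mm')$. It is zero, so $e$ annihilates the image of $\Sym^2H^0(M)$. By Lemma \ref{spacecurve} the classes with this property form a $2$-dimensional space, which is defined over $k_1$. Scaling $e$ does not change $\cF$. Hence $\cF$ is defined over a field $k=k_1(\tau)$.

It remains to recover $a$ from $\cF$. Let $Q$ be the cokernel of $H^0(\cF)\to\cF|_D$. By (\ref{evaluation}), the map $(\varphi_i)\mapsto\sum\varphi_i(a_i)$ identifies $Q$ with $\cG_P$. So each map $\cF|_{P_i}\to Q$ is an isomorphism, and its determinant
$$
\det\cG_P\otimes(T_i^\vee)^{\otimes2}\longrightarrow\det\cG_P
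$$
is evaluation at $a_i\otimes a_i$.

Let $\eta$ be a local generator of $\omega_C=\det\cG|_C$ at $P$, and choose local parameters $t_i$ at $P_i$ with $dt_i(a_i)=1$. The residues of $f\eta$ at the $P_i$ add up to zero for all $f$ as in (\ref{gluing}). Hence the three coefficients of $t_i^{-2}dt_i$ in $\eta$ are equal, and we may take them to be $1$. The isomorphism $\det\cF\cong\omega_{C'}$ then sends $t_i^2\eta$ to $dt_i$ at $P_i$. So the three maps
$$
T_i^\vee=\omega_{C'}|_{P_i}\cong\det\cF|_{P_i}\longrightarrow\det Q
$$
send $dt_i$ to the same element $\eta(P)$. In other words, up to a common scalar they are the vectors $a_i$. The isomorphism $\det\cF\cong\omega_{C'}$ is unique up to a scalar, and $Q$ is defined over $k$. Therefore $a$ is defined over $k$, and by (\ref{gluing}) so are $C$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve18}]
Take $X$ and $C$ as in Lemma \ref{genericpair}, and let $E$ be the normalization of $C$, with origin $P_1$. The pointed curve $(E,P_1,P_2,P_3)$ is defined over a field $k_0\cong\Q(M_{1,3})$, and $P_2$ has infinite order. The six unordered pairs of points above the nodes form the generic point of $\Sym^6(\Sym^2E)$ over $k_0$. Let $k_1$ be its residue field. Then $\trdeg k_1=15$, and $C',P_1,P_2,P_3$ are defined over $k_1$.

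By Lemma \ref{oneparameter}, the curve $C$ is defined over $k=k_1(\tau)$, and (1) and (2) hold. Proposition \ref{extension} gives $\trdeg k=16$, so $\tau$ is transcendental over $k_1$.

Over $k_0$ the surface $\Sym^2E$ is birational to $E\times\A^1$. The variety $\Sym^6(E\times\A^1)$ is birational to a vector bundle over $\Sym^6E$, which in turn is a projective bundle over $E$. Hence $k$ is purely transcendental over $k_0(E)=\Q(M_{1,4})$. Finally, three general points of the affine plane lie on a unique curve $y^2=x^3+c_2x^2+c_1x+c_0$. Marking also the point at infinity, we get a dominant rational map $\A^6_\Q\dashrightarrow M_{1,4}$. This proves (3).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{theorem}\label{family}
Let $d$ be even with $2\le d\le20$. There are a rational function field $K=\Q(u_1,\dots,u_n)$, a polarized K3 surface over $K$ whose moduli point is the generic point of $\cK_d$, and a curve in $|H|$ over $K$ whose normalization is $\P^1_K$ if $d\ne18$, and an elliptic curve with a $K$-point of infinite order if $d=18$.
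\end{theorem}
\begin{proof}
For $d=2$, take the double plane
$$
w^2=xy\,q(x,y)^2+z\,h(x,y,z),
$$
where $q$ and $h$ are forms of degrees $2$ and $5$ with indeterminate coefficients. A general plane sextic has a bitangent line that meets it in two further distinct points, so this family dominates $\cK_2$. The curve $z=0$ is birational to the conic $v^2=xy$.

Suppose $d\ne2,18$. Let $C$ be a rational curve with $g$ nodes on a generic K3 surface, as in Theorem \ref{chen}. It is obtained from $\P^1$ by gluing $2g$ points in pairs, and we may assume that three of them are $0,1,\infty$. Let $k$ be the field generated by the other $2g-3=n_g$ points. Then $C$ is defined over $k$, with normalization $\P^1_k$. By Proposition \ref{extension} we have $\trdeg k=n_g$, so $k$ is purely transcendental over $\Q$. The same proposition gives the required surface over a purely transcendental extension of $k$.

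For $d=18$, apply Proposition \ref{extension} to the curve of Proposition \ref{curve18}. This gives a surface over a purely transcendental extension of $k$. That extension again embeds in a rational function field $K$ over $\Q$, and we extend scalars to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Spread out the surface, the curve and its normalization from Theorem \ref{family} over a nonempty open subset $U\subset\A^n_\Q$. After shrinking $U$, every fiber $\mathcal X_u$ is a polarized K3 surface, and the normalization specializes to the normalization of a curve in $|H|$ on it. The moduli map $U\to\cK_d$ is dominant.

For $d=18$ we also remove from $U$ the proper closed subset where $2520$ times the given point of infinite order is zero. By Mazur's theorem \cite{Ma77}, the order of a rational torsion point on an elliptic curve over $\Q$ divides $2520$. So, as in \cite{vL07}, the point has infinite order at every $u\in U(\Q)$.

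Now every $\mathcal X_u$ with $u\in U(\Q)$ contains a curve as in (a) or (b), and hence has infinitely many rational points. By Lemma \ref{hilbert}, it has geometric Picard number $1$ for a Zariski dense set of $u\in U(\Q)$. The image of this set is Zariski dense in $\cK_d$.
\end{proof}

\begin{remark}
In case (a) the polarization has degree $d$ on $\P^1_\Q$. There are $\gg T^2$ points of height at most $T$ in $\P^1(\Q)$. This gives the $\gg B^{2/d}$ points of height at most $B$ mentioned in the introduction.
\end{remark}

In degree $22$ we can only prove the following weaker statement.

\begin{proposition}\label{deg22}
There is a K3 surface of degree $22$ over $\Q$ with geometric Picard number $1$ and infinitely many rational points.
\end{proposition}
\begin{proof}
In the space $\P^{12}$ of binary forms of degree $12$, let $Y$ be the closure of the $\mathrm{SL}_2$-orbit of $xy(x^{10}+11x^5y^5-y^{10})$. It is defined over $\Q$. By Mukai and Umemura \cite{MU83}, it is a smooth threefold of degree $22$, its Picard group is generated by $\O(1)=\omega_Y^{-1}$, and it contains all forms $l^{11}m$ with $l$ and $m$ linear.

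By the Noether--Lefschetz theorem \cite{Mo67}, a very general hyperplane section of $Y$ is a K3 surface with Picard number $1$. By Lemma \ref{hilbert}, some smooth hyperplane section over $\Q$ has geometric Picard number $1$. For each $l\in\P^1(\Q)$, the line of forms $l^{11}m$ meets this section in a rational point. These lines are pairwise disjoint, so we obtain infinitely many points.
\end{proof}

\section{Open problems}

We end with three questions that our arguments leave open.

\begin{question}
For which $d>20$ does the first statement of Theorem \ref{main} hold? Does it hold whenever $\cK_d$ is unirational over $\Q$?
\end{question}

\begin{question}
Does part (a) of Theorem \ref{main} hold for $d=18$?
\end{question}

\begin{question}
Is there a degree $d$ for which the surfaces over $\Q$ with geometric Picard number $1$ and a Zariski dense set of rational points are Zariski dense in $\cK_d$?
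\end{question}

\end{document}
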